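# Critical rotation frequency and vortex nucleation barrier of a Bose-Einstein condensate at the onset of dipolar dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the critical rotation frequency of a trapped dipolar condensate from the three-dimensional Gross-Pitaevskii functional, with error bounds and with no assumption on the number or shape of the vortex lines. The formula holds for large atom number, uniformly in the scattering length $a$ down to the dipolar length $a_{dd}$ and in a narrow metastable interval below it. It proves that $\Omega_c(a)$ has a maximum, which had been seen only numerically. It also shows that $\Omega_c$ falls asymptotically to one half of this maximum at $a=a_{dd}$, where the vortex core has grown to the oscillator length. The usual expression in terms of the $s$-wave healing length is then too large by a factor of two. We bound the nucleation barrier, minimized over all continuous paths, from above and below. For very flat traps we obtain both quantities for every $a\ge0$, including the purely dipolar gas.

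## I. INTRODUCTION

Dipolar condensates were first produced with chromium [1], and quantized vortices have since been observed in dysprosium [2]. Their properties depend on the ratio $\epsilon_{dd}=a_{dd}/a$, which can be tuned through the value $1$ at which a uniform gas loses its stability [3].

For contact interactions in the Thomas-Fermi (TF) regime, a vortex becomes favorable at the rotation frequency [4]

$$\Omega_c=\frac{5\hbar}{2mR^2}\ln\frac{0.671R}{\xi},\tag{1}$$

where $R$ is the cloud radius and $\xi$ the healing length. O'Dell and Eberlein [5] treated the dipolar gas variationally for $\epsilon_{dd}\le0.87$. They found agreement with Eq. (1) when the dipolar radius and the $s$-wave healing length are used.

Abad, Guilleumas, Mayol, Pi and Jezek [6] reached smaller scattering lengths by solving the Gross-Pitaevskii (GP) equation numerically. They discovered a maximum of $\Omega_c(a)$, located near $\epsilon_{dd}=1$ for their larger condensate, which Eq. (1) does not explain. They also computed an upper bound on the nucleation barrier by pinning a straight vortex [6,7]. Later numerical studies include tilted dipoles, quantum fluctuations and bent lines [8–10], and the maximum appears again in Ref. [9].

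Rigorous results exist for contact interactions in two [11] and three [12] dimensions, and log-log precision has been reached for three-dimensional Ginzburg-Landau vortices [13]. These proofs rely on a local repulsion that controls the density. At $a=a_{dd}$ this control is lost, because density changes that are uniform along the dipoles feel only the scattering length $a-a_{dd}$ [5,14].

Here we prove that, for large atom number,

$$\Omega_c=\frac{5\hbar}{4mR^2}\left\{\ln\left[\frac{R^2}{a_\perp^2}+\Big(\frac{a}{a_{dd}}-1\Big)_+\frac{R^4}{a_\perp^4}\right]+O\Big(\ln\ln\frac R{a_\perp}\Big)\right\},\tag{2}$$

where $a_\perp$ is the radial oscillator length and $t_+=\max(t,0)$. The error is uniform through $a=a_{dd}$. The oscillator length is known to set the roton wavelength near this point [15], and we find that it also limits the vortex core. To our knowledge Eq. (2), the halving of $\Omega_c$ that it implies, and the lower bound on the dipolar barrier are new.

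Section II introduces the model and Sec. III treats the ground state. Section IV contains the critical frequency, its maximum and the core size. The barrier is studied in Sec. V and flat traps in Sec. VI. We conclude in Sec. VII and give the longer proofs in the appendices.

## II. THEORETICAL FRAMEWORK

The system consists of $N$ atoms of mass $m$ and magnetic moment $\mu$, polarized along the axis $z$ of a harmonic trap with frequencies $\omega_\perp$ and $\omega_z=\lambda\omega_\perp$. We write

$$a_\perp=\sqrt{\hbar/m\omega_\perp},\qquad a_{dd}=\frac{\mu_0\mu^2m}{12\pi\hbar^2},\qquad \delta=\frac a{a_{dd}}-1 .$$

The Fourier transform of the total interaction is $(4\pi\hbar^2a_{dd}/m)(\delta+3k_z^2/k^2)$.

Let $R$ be the radial TF radius, evaluated at $\delta_+$ and given in Eq. (A3). We measure lengths in units of $R$, energies per particle in units of $\hbar^2/mR^2$, and frequencies in units of $\hbar/mR^2$. Put

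$$\varepsilon=a_\perp^2/R^2,\qquad L=\ln(1/\varepsilon).$$

Since $R\propto N^{1/5}$, large $N$ means small $\varepsilon$.

A state is a normalized function $u$ with $\nabla u$ and $|x|u$ in $L^2$. With $n=|u|^2$ and $\|\cdot\|$ the $L^2$ norm, its GP energy is

$$E[u]=\frac12\int|\nabla u|^2+\frac1{\varepsilon^2}\left[\int Vn+\frac G2\Big(\delta\|n\|^2+3B(n)\Big)\right].\tag{3}$$

Here $V=(r^2+\lambda^2z^2)/2$, $r$ is the distance to the axis, and

$$G=\frac{4\pi Na_{dd}a_\perp^4}{R^5},\qquad B(f)=\int\frac{k_z^2}{k^2}|\hat f|^2\frac{d^3k}{(2\pi)^3}.$$

The form $B(f)$ is the Coulomb self-interaction of the charge $\partial_zf$. It satisfies $B(f)\le\|f\|^2$ and $|\int f\,\partial_zH|\le B(f)^{1/2}\|\nabla H\|$.

The current $j=\mathrm{Im}(\bar u\nabla u)$ determines the flow energy $T$ and the angular momentum per particle $\ell$:

$$E[u]=E[|u|]+T,\qquad T=\int\frac{|j|^2}{2n},\qquad \ell=\int j\cdot(e_z\times x).\tag{4}$$

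In the rotating frame the energy is $E-\Omega\ell$. The results will involve

$$b=\frac{\varepsilon}{\sqrt{\delta_++\varepsilon}}\le\sqrt\varepsilon,\qquad \Omega_*=\frac52\ln\frac1b .\tag{5}$$

Until Sec. VI we fix $\lambda\ge\sqrt3$ and arbitrary constants $\delta_{\max}>0$ and $A>1$, and consider

$$-\varepsilon L^{-8}\le\delta\le\delta_{\max},\qquad 0\le\Omega\le A\Omega_* .\tag{6}$$

All statements hold for sufficiently small $\varepsilon$. The positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $\lambda$, $\delta_{\max}$ and $A$. The roton instability of a dense dipolar layer occurs at $-\delta$ of order $\varepsilon$ [15], so the lower limit in (6) is within a logarithmic factor of that scale.

## III. GROUND STATE

The dipolar TF density is an inverted parabola [16],

$$\rho=\rho_0Q_+,\qquad Q=1-r^2-\kappa^2z^2,\qquad\rho_0=\frac{15\kappa}{8\pi},\tag{7}$$

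where $\kappa$ is the aspect ratio of the cloud. Its column density is $\sigma(r)=(5/2\pi)(1-r^2)_+^{3/2}$.

Let $U$ be the trap potential plus the mean field of $\rho$ (at $\delta_+$), minus the chemical potential. It vanishes inside the cloud. Appendix A shows that $1\le\kappa\le\lambda$, $c\le G\le C$, $U\ge0$, and

$$U\ge cz^2|Q|\quad(Q<0,\ |x|\le3),\qquad U\ge c|x|^2\quad(|x|\ge2).\tag{8}$$

It also shows that, at fixed $N$ and for $\delta\ge0$,

$$1+c\delta\le R(\delta)^2/R(0)^2\le1+C\delta.\tag{9}$$

With $f=n-\rho$, define the excess energy

$$\mathcal E[u]=\frac12\int|\nabla u|^2+\frac1{\varepsilon^2}\left[\int Un+\frac G2\Big(\delta_+\|f\|^2+3B(f)\Big)\right],\tag{10}$$

and let $\mathcal K$ be the set of states with $\mathcal E\le L^3$. For $\delta\ge0$, expansion of (3) around $\rho$ gives $E=\text{const}+\mathcal E$. For $\delta<0$ there is an additional term $(G\delta/2\varepsilon^2)(2\int\rho f+\|f\|^2)$.

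Even at $\delta=0$, the dipolar and kinetic energies together keep the density close to $\rho$.

**Lemma 1.** *In $\mathcal K$, $\|f\|^2\le Cb^2L^7$ and $|\int\rho f|\le C\varepsilon L^{3/2}$.*

The proof is in Appendix B. It follows that throughout the range (6)

$$E=\text{const}+\mathcal E+O(1/L)\quad\text{in }\mathcal K.\tag{11}$$

For $\delta<0$ the energy is unbounded below and the condensate is a local minimum, as in Ref. [17]. Minima are therefore taken over $\mathcal K$ when $\delta<0$, and over all states when $\delta\ge0$.

These minima are attained. Indeed, $\mathcal K$ is weakly closed, the energy space embeds compactly in $L^2\cap L^4$, and the quadratic part of $E-\Omega\ell$ is positive definite because $\Omega<1/\varepsilon$. Moreover, $|\ell|\le\sqrt{2T}\,\|xu\|$, and $\|xu\|^2\le4+C\varepsilon^2\mathcal E$ by (8). Hence

$$\mathcal E-\Omega\ell\ge\mathcal E/3-CL^2.\tag{12}$$

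The trial states of Sec. IV have $\mathcal E\le CL$, so every minimizer has $\mathcal E\le CL^2$. It lies in the interior of $\mathcal K$ and solves the GP equation. The same argument applies in the symmetry class $u=w(r,z)e^{i\varphi}$.

We denote by $u_g\ge0$ a ground state at $\Omega=0$, and by $E_0$ its energy. As for contact interactions [18], the surface carries a logarithmic kinetic energy,

$$S=\frac{\rho_0}8\int_{Q>\varepsilon^{2/3}}\frac{|\nabla Q|^2}{Q}=O(L).\tag{13}$$

This is as large as the vortex energy, so it has to be known accurately. Appendix B proves the following bound.

**Lemma 2.** *In $\mathcal K$, $\frac12\int|\nabla|u||^2\ge S-C\ln L$.*

## IV. VORTEX STATES

### A. Critical rotation frequency

Let $u_v=w(r,z)e^{i\varphi}$, with $w\ge0$, be a centered vortex of least energy $E_v$. As in Refs. [5,6], the critical frequency is $\Omega_c=E_v-E_0$.

**Theorem 1.** *Uniformly in the range (6):*

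*(i) $\Omega_c=\Omega_*+O(\ln L)$. In physical units this is Eq. (2).*

*(ii) Every minimizer of $E-\Omega\ell$, with no symmetry imposed, satisfies*

$$|\ell|\le L^{-2}\ \text{ if }\ \Omega\le\Omega_*-C\ln L,\qquad \ell\ge1-\frac{C\ln L}{\Omega-\Omega_*}\ \text{ if }\ \Omega>\Omega_* .$$

Part (ii) shows that bent lines, several vortices or shape deformations cannot bring in appreciable angular momentum at a lower frequency.

We begin the proof with an upper bound. Fix a smooth nondecreasing function $\theta$ that equals $0$ below $1/2$ and $1$ above $1$. Let $(s,\vartheta)$ be polar coordinates about a vertical line at distance $y\in[0,2]$ from the axis. Take

$$u_y=C_y\,g\,\theta(s/b_1)\,e^{i\vartheta},\qquad g=\theta(Q/\varepsilon^{2/3})\sqrt\rho,\qquad b_1=b/L.\tag{14}$$

Normalization gives $C_y=1+O(\varepsilon)$, and $\int U|u_y|^2=0$.

Normalization and the surface cutoff change the density by $O(\varepsilon)$ in $L^2$. The core removes $f_c=g^2[1-\theta^2(s/b_1)]$, for which $\delta_+\|f_c\|^2\le C\delta_+b_1^2\le C\varepsilon^2$. The charge $\partial_zf_c$ is bounded and occupies a tube of radius $b_1$ and length at most $2$. Thus $B(f_c)\le Cb_1^4\ln(1/b_1)\le C\varepsilon^2$, and the potential terms in (10) are $O(1)$.

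The modulus of $u_y$ has kinetic energy at most $S+C$, since $\nabla g^2$ is bounded and the core cutoff costs $O(1)$. Because $\sigma$ is Lipschitz, $T\le\pi\sigma(y)\ln(1/b_1)+C$.

The circulation of $\nabla\vartheta$ around a coaxial circle is $2\pi$ for $r>y$ and zero for $r<y$. Up to $O(\sqrt\varepsilon)$, $\ell$ is therefore the TF mass in $r>y$. Using Lemma 2 and (11) to bound $E_0$ from below, we obtain

$$E[u_y]-E_0\le\Omega_*(1-y^2)_+^{3/2}+C\ln L,\qquad \ell[u_y]=(1-y^2)_+^{5/2}+O(\sqrt\varepsilon).\tag{15}$$

The matching lower bound is proved in Appendix C.

**Proposition.** *Every state in $\mathcal K$ satisfies*

$$E-E_0\ge T\ge(\Omega_*-C\ln L)\,J(|\ell|)-CL^{-2},\tag{16}$$

$$J(\ell)=\ell\,\max\Big\{1,\ \Big(\ell^{4/5}+\frac{16}{9\kappa^2}\Big)^{-1/2}\Big\}.$$

*Proof of Theorem 1.* Part (i) follows from (15) at $y=0$ and from (16) for $u_v$, which has $\ell=1$.

For (ii), a minimizer has $E-E_0\le\Omega\ell$. Since $J(\ell)\ge\ell$, Eq. (16) gives $(\Omega_*-C\ln L-\Omega)|\ell|\le CL^{-2}$, which is the first claim.

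If $t=\Omega-\Omega_*>0$, then $\ell\ge0$, and comparison with $u_v$ gives $E-E_0-\Omega\ell\le C\ln L-t$. Together with (16) this yields $(t+C\ln L)\ell\ge t-C\ln L$, which is the second claim. ∎

### B. Maximum of the critical frequency

We now vary $a$ over the range (6) at fixed large $N$, and return to physical units. A subscript $0$ marks the values of $R$, $\varepsilon$ and $L$ at $a=a_{dd}$.

**Corollary 1.** *The function $\Omega_c(a)$ attains its maximum in the interior of the range. Every maximizer $a_m$ satisfies*

$$L_0^{-C}\le\frac{a_m}{a_{dd}}-1\le C\,\frac{\ln L_0}{L_0},\qquad \frac{\Omega_c(a_{dd})}{\Omega_c(a_m)}=\frac12+O\Big(\frac{\ln L_0}{L_0}\Big).$$

*Proof.* In units of $5\hbar/2mR_0^2$, Theorem 1 reads

$$\Omega_c=\frac{R_0^2}{R^2}\Big[L_0+\tfrac12\ln(\delta_++\varepsilon_0)+O(\ln L_0)\Big].\tag{17}$$

For $\delta\le0$ this is $L_0/2+O(\ln L_0)$. By (9) it is $L_0+O(\ln L_0)$ at $\delta=1/L_0$, and it never exceeds $L_0+C\ln L_0$.

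To reach the value taken at $\delta=1/L_0$, one needs both $\delta L_0\le C\ln L_0$, by (9), and $\ln(\delta_++\varepsilon_0)\ge-C\ln L_0$. This gives the stated interval. There $E_0$ and $E_v$ are infima of affine functions of $a$, hence concave and continuous, so the maximum is attained. ∎

The maximum results from two competing effects. Lowering $a$ shrinks the cloud, which raises $\Omega_c$. It also softens the core, which lowers the logarithm. As $N$ grows, the maximum approaches $\epsilon_{dd}=1$, while the drop that follows it approaches a factor of two. Equation (1) with the $s$-wave healing length misses this drop, because $\ln(R/\xi)=L+O(1)$ in the whole range.

### C. Vortex core size

Let $\sigma_v(r)=\int_{-1}^1|u_v|^2dz$ be the column density of the centered vortex.

**Corollary 2.** *One has*

$$\int_0^b\sigma_v\,\frac{dr}r+\int_b^1|\sigma_v-\sigma|\,\frac{dr}r\le C\ln L.\tag{18}$$

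*Proof.* Lemma 1 and the Cauchy-Schwarz inequality give $\int_{bL^4}^1|\sigma_v-\sigma|\,dr/r\le C$. The region $r>bL^4$ therefore contributes at least $\Omega_*-C\ln L$ to $T=\int n/2r^2$. Since $T\le\Omega_c$, we have $\int_0^{bL^4}\sigma_v\,dr/r\le C\ln L$. Finally, $\int_b^{bL^4}\sigma\,dr/r\le C\ln L$. ∎

On a logarithmic scale the condensate is thus empty for $r<b$ and undisturbed for $r>b$. Within powers of $L$, the physical core radius is $a_\perp/\sqrt{1+\delta_+R^2/a_\perp^2}$. It saturates at $a_\perp$ when $a=a_{dd}$.

## V. ENERGY BARRIER

We define the nucleation barrier as

$$\Delta(\Omega)=\inf_{\text{paths}}\ \max_{u\in\text{path}}\big(E[u]-\Omega\ell[u]-E_0\big),\tag{19}$$

where the infimum runs over all paths of states from $u_g$ to $u_v$ that are continuous in the energy space. Pinning a straight line, as in Refs. [6,7], selects one family of states and gives only an upper bound.

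**Theorem 2.** *Let $3\Omega_*/5\le\Omega\le A\Omega_*$ and $\Delta_*=\frac25\Omega_*(3\Omega_*/5\Omega)^{3/2}$. Then*

$$\left[1-\frac{500}{81\kappa^2}\Big(\frac\Omega{\Omega_*}\Big)^2\right]\Delta_*-C\ln L\ \le\ \Delta(\Omega)\ \le\ \Delta_*+C\ln L.\tag{20}$$

*Proof.* For the upper bound we use a path with four pieces.

1. Interpolate the density linearly from $u_g^2$ to $|u_2|^2$, with zero phase. Since $\mathcal E$ is convex in the density, $E-E_0\le C\ln L$ on this piece.
2. Turn on the phase of $u_2$, which is smooth and single valued on the cloud. This costs $O(1)$ and keeps $\ell=0$.
3. Follow $u_y$ from $y=2$ to $y=0$. By (15) the energy in (19) is at most $\max_{0\le p\le1}(\Omega_*p^{3/2}-\Omega p^{5/2})+C\ln L=\Delta_*+C\ln L$.
4. Interpolate the density to $|u_v|^2$ with the phase $\varphi$ fixed. Here $\ell=1$, and by convexity and (11) the energy rises by at most $O(1/L)$.

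For the lower bound, a path that leaves $\mathcal K$ reaches an energy of order $L^3$, by (11) and (12). Any other path contains a state of $\mathcal K$ with $\ell=p^{5/2}$, where $p=3\Omega_*/5\Omega$. At that state (16) gives

$$E-\Omega\ell-E_0\ge\Omega_*p^{3/2}\Big[\Big(1+\frac{16}{9\kappa^2p^2}\Big)^{-1/2}-\frac35\Big]-C\ln L .$$

The inequality $(1+t)^{-1/2}\ge1-t/2$ completes the proof. ∎

The expression $\Delta_*$ has the form found for a straight vortex with contact interactions [19], with $\Omega_*$ in place of Eq. (1). Theorem 2 limits what any other nucleation route can gain. At $\Omega=\Omega_*$ and $\kappa=10$, the leading terms of the two bounds differ by about 6%. Up to corrections of order $\kappa^{-2}$, the barrier at the critical frequency is also halved between $a_m$ and $a_{dd}$.

## VI. FLAT TRAPS AND PURELY DIPOLAR CONDENSATES

At fixed $\lambda$, a purely dipolar gas collapses above a finite atom number [20]. To reach $a=0$ we therefore take a different limit. We fix $N$, $\omega_\perp$, $a_{dd}$ and any $a\ge0$, and let $\lambda\to\infty$. The unit of radial length is now defined by

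$$R^4=\frac{16N(a+2a_{dd})\,a_\perp^4}{\sqrt{2\pi}\,a_z},\qquad a_z=\frac{a_\perp}{\sqrt\lambda},$$

and again $\varepsilon=a_\perp^2/R^2$ and $L=\ln(1/\varepsilon)$. Minima are taken over the set $\mathcal K$ of Appendix D, and constants may depend on the fixed parameters.

**Theorem 3.** *For large $\lambda$, the ground state, the centered vortex and the rotating minimizers exist and solve the three-dimensional GP equation. Theorem 1 holds with $\Omega_*=2L$. For $\Omega_*/2\le\Omega\le A\Omega_*$,*

$$\Delta(\Omega)=\frac{\Omega_*^2}{4\Omega}+O(\ln L).\tag{21}$$

The effective scattering length $a+2a_{dd}$ of a flat gas [21], the planar critical frequency [4,11] and the planar ansatz for the barrier [7] are known. Theorem 3 establishes them for the three-dimensional functional, even when it is unbounded below, and shows that no path improves on (21).

## VII. SUMMARY AND CONCLUDING REMARKS

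We have proved a formula for the critical frequency that remains valid through $\epsilon_{dd}=1$. It establishes a maximum of the kind found in Ref. [6], traces it to the growth of the core, and predicts that $\Omega_c$ is halved at $a=a_{dd}$. We have also bounded the barrier over all nucleation paths, and determined it to leading order in flat traps down to $a=0$.

The results are asymptotic, and the constants in the errors are large and not optimized. For the $\lambda=5$ condensate of Ref. [6] one has $L\approx4$, so the theorems do not fix the position or height of that numerical maximum. They do not cover the immediate neighborhood of the roton instability or corrections beyond mean-field theory.

## APPENDIX A: THOMAS-FERMI PROFILE

Here $\delta\ge0$. By Ferrers' formula [22], the decaying solution of $-\nabla^2\Phi=\rho$ is

$$\Phi=\frac{\rho_0}{8\kappa}\int_\tau^\infty\frac{q_s^2\,ds}{D_s},\qquad q_s=1-\frac{r^2}{1+s}-\frac{z^2}{\kappa^{-2}+s},$$

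where $D_s=(1+s)\sqrt{\kappa^{-2}+s}$. Inside the cloud $\tau=0$, and outside it $q_\tau=0$. The mean field is $G(\delta\rho-3\partial_z^2\Phi)$.

Let $\Phi_0$ be the polynomial obtained by setting $\tau=0$ everywhere. Differentiation gives $-\partial_z^2\Phi_0=\text{const}-\rho_0(I_1r^2+I_2\kappa^2z^2)$, with

$$I_1=\frac12\int_0^\infty\frac{(1+t)^{-3/2}\,dt}{(1+t/\kappa^2)^2},\qquad I_2=\frac32\int_0^\infty\frac{(1+t)^{-5/2}\,dt}{1+t/\kappa^2}.$$

Both integrals have positive derivatives in $\kappa$ and tend to $1$ as $\kappa\to\infty$. Taking $(1+t)^{-1/2}$ and $(1+t)^{-3/2}$ as the respective integration variables shows that $I_1\le I_2$. Integration by parts gives $2I_1=\kappa^2(1-I_2)$.

The potential $U$ vanishes in the cloud when

$$2G\rho_0(\delta+3I_1)=1,\qquad\lambda^2(\delta+3I_1)=\kappa^2(\delta+3I_2).\tag{A1}$$

These are the TF relations of Ref. [16]. The second implies $\kappa\le\lambda$ and is equivalent to

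$$\lambda^2\delta/\kappa^2+\tfrac32(\lambda^2+2)(1-I_2)=\delta+3.\tag{A2}$$

The left side has a negative derivative in $\kappa$ and tends to zero. At $\kappa=1$, where $I_2=3/5$, it is at least $\delta+3$ because $\lambda^2\ge3$. There is thus a unique root $\kappa\ge1$. It is smooth in $\delta$, and nondecreasing because $\lambda^2/\kappa^2\ge1$. The first relation in (A1) bounds $G$ and gives

$$R^5=15Na_{dd}a_\perp^4\,\kappa(\delta+3I_1),\tag{A3}$$

from which (9) follows.

Outside the cloud we subtract the polynomial identity that holds inside. This leaves $U=G\delta\rho_0|Q|+3G\,\partial_z^2(\Phi_0-\Phi)$, that is,

$$U=G\delta\rho_0|Q|+\frac{3G\rho_0}{2\kappa}\int_0^\tau\left[\frac{2z^2}{(\kappa^{-2}+s)^2}+\frac{|q_s|}{\kappa^{-2}+s}\right]\frac{ds}{D_s}>0.$$

No boundary terms arise, because $q_\tau=0$. On bounded sets $\tau\ge c|Q|$, and $U/V\to1$ at infinity. This proves (8).

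## APPENDIX B: ESTIMATES ON THE DENSITY

*Proof of Lemma 1.* In $\mathcal K$, both $B(f)$ and $\int_{|x|\ge2}|x|^2n$ are at most $C\varepsilon^2L^3$. For $\delta\ge\varepsilon$ the bound on $\|f\|$ is immediate from (10). Otherwise we must show that $\|f\|^2\le C\varepsilon L^7$. Put $K=\varepsilon^{-1/2}$ and $c_0=\pi/16$, and divide Fourier space into three regions.

(a) Where $|k_z|\ge c_0k_\perp/K$, we have $k_z^2/k^2\ge c\varepsilon$. The contribution to $\|f\|^2$ is at most $CB(f)/\varepsilon\le C\varepsilon L^3$.

(b) The rest of the cylinder $k_\perp\le K$ has $|k_z|<c_0$. By Cauchy-Schwarz in $z$, the part of $f$ in $|z|\le2$ has norm at most $(4c_0/\pi)^{1/2}\|f\|=\|f\|/2$ in this region. The part in $|z|>2$ has $L^1$ norm at most $C\varepsilon^2L^3$, so its norm in the region is at most $CK\varepsilon^2L^3$.

(c) The remainder consists of shells $K'<k_\perp\le2K'$, with $K'=2^iK$ and $|k_z|\le2c_0K'/K$. At fixed $k_z$, the function $F=\int fe^{-ik_zz}dz$ satisfies

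$$|\nabla_\perp F|\le2\alpha\gamma+C\,1_{r<1},\qquad \alpha^2=\int|u|^2dz,\qquad\gamma^2=\int|\nabla u|^2dz.$$

The planar Sobolev inequality $\|\alpha\|_p\le C\sqrt p\,\|\alpha\|_{H^1}$, valid for $p\ge2$, gives $\|\nabla_\perp F\|_q\le C\sqrt p\,L^3$ with $1/q=1/2+1/p$. Choose $p=\ln K'$. The Hausdorff-Young and Hölder inequalities then yield, uniformly in $k_z$,

$$\int_{K'<k_\perp\le2K'}|\hat f|^2\,d^2k_\perp\le CL^6\,\frac{\ln K'}{K'^2}.\tag{B1}$$

Integrating over $k_z$ and summing the shells gives at most $CL^6K^{-2}\ln K\le C\varepsilon L^7$.

Altogether $\|f\|\le\|f\|/2+C(\varepsilon L^7)^{1/2}$, as required.

For the second claim take $H=\theta(3-z)\int_{-\infty}^z\rho\,dz'$. Then $\|\nabla H\|\le C$, and $\partial_zH-\rho$ is bounded and supported in $z\ge2$. Hence $|\int\rho f|\le CB(f)^{1/2}+C\varepsilon^2L^3$. ∎

*Proof of Lemma 2.* Let $d=\varepsilon^{2/3}L^2$ and

$$k(Q)=\frac{\theta(Q/d)}{2Q},\qquad\chi=\theta(L|z|)\,\theta(3-|x|),\qquad X=\chi k(Q)\nabla Q.$$

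Expanding $|\nabla\sqrt n-X\sqrt n|^2\ge0$ gives $\int|\nabla\sqrt n|^2\ge\int nY$, where $Y=-\nabla\cdot X-|X|^2$. For the TF density,

$$\int\rho Y=\rho_0\int|\nabla Q|^2(\chi k-\chi^2k^2Q)\ge\frac{\rho_0}4\int_{Q>d,\ |z|>1/L}\frac{|\nabla Q|^2}Q\ge2S-C\ln L.$$

It remains to show that $\int fY=O(1)$. Put $k_1=k$, $k_2(Q)=-\int_Q^1k^2$, and $c_i=\chi^i|\nabla Q|^2/\partial_zQ$ for $i=1,2$. Then $Y=-\partial_zH+Y_1$, with

$$H=c_1k_1+c_2k_2,\qquad Y_1=k_1\partial_zc_1+k_2\partial_zc_2-k\,\nabla\cdot(\chi\nabla Q).$$

We have $|c_i|\le CL$, $|\nabla c_i|\le CL^2$ and $|k_i|\le C/\max(Q,d)$. The derivatives $k_i'$ vanish for $Q<d/2$ and are bounded by $C/Q^2$ elsewhere. Thus $\|\nabla H\|\le CLd^{-3/2}$, and

$$\Big|\int f\,\partial_zH\Big|\le C\varepsilon L^{5/2}d^{-3/2}\le C.$$

In $Q\ge-d$ the norm of $Y_1$ is at most $CL^2d^{-1/2}$. By Lemma 1 this region contributes $O(\varepsilon^{1/6}L^5)$ to $\int fY_1$. In $Q<-d$ we have $f=n$, and (8) gives $U\ge cd/L^2$ on the support of $\chi$. This region contributes $O(\varepsilon^2L^7/d^2)$. Both contributions tend to zero. ∎

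## APPENDIX C: LOWER BOUND ON THE FLOW ENERGY

We prove the Proposition. The inequality $E-E_0\ge T$ follows from (4), and by complex conjugation we may assume $\ell\ge0$. Logarithmic lower bounds for vortices are usually obtained by growing balls around the cores [23]. We use instead an average over circles, in the spirit of the Fefferman-de la Llave decomposition of the Coulomb energy [24].

### 1. Quantized circulation

Set $\eta=L^{-9}$ and $h=\eta^3$. In $D=\{Q>2\eta\}$ define

$$n_*=\rho_0(Q-\eta),\qquad w=\frac u{\sqrt{\max(n,n_*)}},\qquad v=\mathrm{Im}(\bar w\nabla w)=\frac j{\max(n,n_*)},$$

and put $v=0$ outside $D$. Since $n_*\ge\rho_0\eta$ in $D$,

$$\int_Dn_*|v|^2\le2T,\qquad\|v\|^2\le CL^3/\eta,\qquad\int_D|\nabla w|^2\le C\eta^{-2}.\tag{C1}$$

The function $q=\min\{1,(\rho-n)_+/(\rho_0\eta)\}$ equals $1$ wherever $|w|<1$. Lemma 1 gives $\|q\|\le b\eta^{-2}$. Also $\|\nabla q\|\le\eta^{-2}$, because $n\le\rho_0$ where $q>0$.

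On almost every circle of radius $s$ in $D$, the circulation of $v$ lies in $2\pi\mathbb Z$ unless $q$ reaches $1$ on that circle. Such an exceptional circle satisfies

$$1\le\oint\Big(\frac{q^2}{2\pi s}+2q|\nabla q|\Big)dl.\tag{C2}$$

### 2. Vorticity

Let $\zeta\ge0$ be a smooth radial mollifier of radius $h$, and put $v_h=\zeta*v$. Fix $x$ with $Q(x)\ge3\eta$, and a unit vector $e$ along $\nabla\times v_h(x)$. Let $\Gamma_s(x')$ be the circulation of $v$ around the circle with center $x'$, radius $s$ and normal $e$.

Its Fourier transform obeys $|\hat\Gamma_s|\le2\pi s\,|J_1(s|k\times e|)|\,|\hat v|$, where $J_1$ is the Bessel function. Since $\int_0^\infty J_1(t)^2dt/t=1/2$,

$$\int_0^\infty\|\Gamma_s\|^2\,\frac{ds}{s^3}\le2\pi^2\|v\|^2.$$

Take $s_1=b/h^6$ and $s_2=h^6$. Apply this inequality to $v$ restricted to the $s_2$-neighborhood of $\{x':\zeta(x-x')>t\}$, and integrate over $t$. Using $|\nabla\zeta|\le Ch^{-4}$, we find

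$$\int_{s_1}^{s_2}(\zeta*\Gamma_s^2)(x)\,\frac{ds}{s^3}\le2\pi^2(\zeta*|v|^2)(x)+Cs_2h^{-4}\|v\|^2.\tag{C3}$$

All circles involved lie in $D$. Quantization gives $\Gamma_s^2\ge2\pi\Gamma_s$, while on exceptional circles we still have $\Gamma_s^2\ge2\pi\Gamma_s-\pi^2$. By (C2), the exceptional centers occupy a volume of at most $Csb\eta^{-4}$. Stokes' theorem gives

$$(\zeta*\Gamma_s)(x)=\pi s^2\big[\,|\nabla\times v_h(x)|+O(sh^{-7/2}\|v\|)\big].$$

We insert these facts in (C3). The errors $s_2h^{-4}\|v\|^2$, $s_2h^{-7/2}\|v\|$ and $h^{-3}\eta^{-4}b/s_1$ are all $O(h)$, so

$$\Lambda|\nabla\times v_h(x)|\le(\zeta*|v|^2)(x)+Ch,\qquad\Lambda=\ln\frac{s_2}{s_1}=\ln\frac1b-O(\ln L).$$

Let $\tilde\rho=\rho_0(Q-3\eta)_+$. Since $\zeta*\tilde\rho\le n_*$ in $D$, integration and (C1) yield

$$\Lambda\int\tilde\rho\,|\nabla\times v_h|\le2T+Ch.\tag{C4}$$

### 3. Winding number

Let $2\pi\nu(r,z)$ be the circulation of $v_h$ around the coaxial circle through $(r,z)$. The function $\nu$ is smooth and vanishes at $r=0$. Stokes' theorem gives $2\pi|\nabla\nu|\le\oint|\nabla\times v_h|\,dl$, so

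$$\pi\Lambda\int\tilde\rho\,|\nabla\nu|\,dr\,dz\le T+Ch.\tag{C5}$$

The same function determines the angular momentum:

$$\ell=\int\tilde\rho\,v_h\cdot(e_z\times x)+O(L^{-3})=2\pi\int\tilde\rho\,\nu\,r\,dr\,dz+O(L^{-3}).\tag{C6}$$

There are three errors in (C6). The exterior of $D$ contributes at most $(2T\int_{D^c}|x|^2n)^{1/2}\le C\eta L^{3/2}$, by Lemma 1 and (8). Replacing $j$ by $\tilde\rho v$ in $D$ costs $C(\|f\|+\eta)\|v\|\le CL^{-3}$. Replacing $v$ by $v_h$ costs $Ch\|v\|$, because $\tilde\rho\,e_z\times x$ is Lipschitz.

Next we show that $\nu$ is nearly an integer in $\{Q>3\eta\}$. Translating a circle changes the circulation of $v$ by the flux of $\nabla\times v$ through the swept band, and $|\nabla\times v|\le|\nabla w|^2$ in $D$. Mollification therefore changes the circulation by at most $Ch\eta^{-2}=C\eta$ in $L^1(dr\,dz)$. By (C2), the exceptional coaxial circles, together with those of radius $r<\eta$, occupy an area $O(\eta)$. Hence

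$$\int_{Q>3\eta}\operatorname{dist}(\nu,\mathbb Z)\,dr\,dz\le C\eta .$$

Consider $W=\lfloor\nu+t\rfloor$ with $0<t<1$. The mean over $t$ of $|W-\nu|$ is at most $2\operatorname{dist}(\nu,\mathbb Z)$. By the coarea formula, the mean of $\int\tilde\rho|\nabla W|$ is $\int\tilde\rho|\nabla\nu|$, where derivatives of $W$ are understood as measures. Markov's inequality then provides a $t$ with

$$\int_{Q>3\eta}|W-\nu|\le L^{-3},\qquad\int\tilde\rho|\nabla W|\le(1+CL^{-6})\int\tilde\rho|\nabla\nu|.$$

This $W$ is bounded, integer valued and zero near the axis. We dilate $\{Q>3\eta\}$ onto $\{Q>0\}$, which changes the integrals by factors $1+O(\eta)$. Equations (C5) and (C6) become

$$T\ge(\Omega_*-C\ln L)P-Ch,\qquad\ell=M+O(L^{-3}),\tag{C7}$$

$$P=\frac{2\pi}5\int\rho|\nabla W|\,dr\,dz,\qquad M=2\pi\int\rho Wr\,dr\,dz.$$

The function $J$ is increasing and Lipschitz. The Proposition therefore follows once we show that $P\ge J(M)$ for $M>0$.

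### 4. An isoperimetric inequality

Put $y=\kappa z$ and $p=1-r^2$, and write $y=t\sqrt p$ with $-1<t<1$. Let $\tau(t)=(1+t)^2(2-t)/4$, so that $d\tau=\frac34(1-t^2)dt$ is a probability measure. Then

$$P=\int p^{3/2}\sqrt{W_r^2+\kappa^2W_y^2}\;dr\,d\tau,\qquad M=\int m(t)\,d\tau,$$

$$m(t)=5\int_0^1p^{3/2}Wr\,dr=\int_0^1p^{5/2}W'\,dr.$$

Here $W'=W_r-(tr/\sqrt p)W_y$ is the derivative at fixed $t$. Since $\kappa\ge1$, we have $p^2+pr^2/\kappa^2\le1$. Hence $p|W'|\le(W_r^2+\kappa^2W_y^2)^{1/2}$, and $M\le P$. This settles the case $M\ge1$.

Now let $0<M<1$ and $p_0=M^{2/5}$. The function $F(m)=\min(m^{3/5},m/p_0)$ is increasing and subadditive on $m\ge0$. Its Lipschitz constant is $1/p_0$, and $F(M)=M^{3/5}$. Define

$$P_r=\int p^{3/2}|W_r|\,dr\,d\tau,\qquad P_y=\int p^{3/2}|W_y|\,dr\,d\tau,$$

so that $P_r^2+\kappa^2P_y^2\le P^2$.

At almost every fixed $t$, $W$ changes by unit jumps at points $p_i$, counted with multiplicity. Therefore

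$$F(|m(t)|)\le\sum_iF(p_i^{5/2})=\int p^{3/2}\min(1,p/p_0)\,|W'|\,dr.$$

Using $r\sqrt p\le1/2$, we obtain

$$\int F(|m|)\,d\tau\le P_r+\frac{P_y}{2p_0}.\tag{C8}$$

The variation of $m$ is also controlled by $P_y$. From $dm/dt=5\int p^2rW_y\,dr$ we get $\int|dm/dt|\,d\tau\le\frac52P_y$. Moreover, $\tau(1-\tau)\le\frac13\,d\tau/dt$. It follows that

$$\int(M-m)_+\,d\tau=\frac12\int|m-M|\,d\tau\le\int\tau(1-\tau)\Big|\frac{dm}{dt}\Big|\,dt\le\frac56P_y.$$

Since $F(|m|)\ge F(M)-(M-m)_+/p_0$, Eq. (C8) gives

$$M^{3/5}\le P_r+\frac{4P_y}{3p_0}\le P\Big(1+\frac{16}{9\kappa^2p_0^2}\Big)^{1/2}.$$

Together with $M\le P$, this is $P\ge J(M)$. ∎

## APPENDIX D: PROOF OF THEOREM 3

Measure $z$ in units of $a_z$, and note that $\lambda\propto\varepsilon^{-4}$. Let $\chi_0$ be the normalized ground state of $H_z=(-\partial_z^2+z^2-1)/2$. Write $u=w(x_\perp)\chi_0(z)+u'$, with $u'$ orthogonal to $\chi_0$ at each $x_\perp$.

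With $Q=1-r^2$, $\rho=(2/\pi)Q_+$ and $U=(r^2-1)_+/2$, define

$$\mathcal E_2[w]=\frac12\int|\nabla w|^2+\frac1{\varepsilon^2}\Big[\int U|w|^2+\frac\pi8\big\||w|^2-\rho\big\|^2\Big],$$

$$\mathcal E[u]=\mathcal E_2[w]+\frac12\|\nabla_\perp u'\|^2+\frac{\|ru'\|^2}{2\varepsilon^2}+\frac\lambda\varepsilon\langle u',H_zu'\rangle .$$

Again let $\mathcal K=\{\mathcal E\le L^3\}$. In this set $\|u'\|^2+\|\partial_zu'\|^2\le C\varepsilon^5L^3$ and $\|\nabla u\|^2\le CL^3$.

*Reduction to the plane.* The interaction is proportional to

$$a+2a_{dd}-3a_{dd}\,\frac{\beta^2k_\perp^2}{\beta^2k_\perp^2+k_z^2},\qquad\beta=\frac{a_z}R=O(\varepsilon^{5/2}).$$

The proof of (B1) applies to $n$ on every shell with $K'\ge8$. On such a shell the fraction above is bounded by a function of $k_z$ with integral $2\pi\beta K'$. We sum over shells and use $|\hat n|\le1$ for $k_\perp\le8$. The nonlocal part of the energy is then at most $C\varepsilon^{-2}\beta L^6$.

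In the contact part, replacing $u$ by $w\chi_0$ costs at most $C\varepsilon^{-2}L^{9/2}\|u'\|$, by the Sobolev inequality. Also $|\ell[u']|\le\|ru'\|\,\|\nabla_\perp u'\|$. Hence, in $\mathcal K$,

$$E=\text{const}+\mathcal E+O(\sqrt\varepsilon L^6),\qquad\ell[u]=\ell[w]+O(\varepsilon L^3).$$

Normalizing $w$ produces smaller errors. Equation (12) and the existence argument of Sec. III hold unchanged. Shrinking $u'$ to zero connects any state in $\mathcal K$ to a product state and raises $E-\Omega\ell$ by at most $O(\sqrt\varepsilon L^6)$. Minima and barriers thus agree with those of $\mathcal E_2$ to this accuracy.

*The planar problem.* Here $\|f\|\le C\varepsilon L^{3/2}$ directly, so $b=\varepsilon$. Lemma 2 holds with $\chi=1$, because $|\int fY|\le C\|f\|d^{-3/2}\le C$.

The states (14) have energy at most $2L(1-y^2)_++C\ln L$ above the ground state, and angular momentum $(1-y^2)_+^2+O(\sqrt\varepsilon)$.

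Steps 1–3 of Appendix C apply with $z$ omitted, since the planar mollifier obeys the same or better bounds. They give (C7) with $\Omega_*=2L$, $P=\sum_ip_i$ and $|M|\le\sum_ip_i^2$, where $p_i=1-r_i^2$ at the unit jumps of $W$. Hence $P\ge\max(|M|,|M|^{1/2})$.

The bound $P\ge|M|$ gives Theorem 1 as before. The bound $P\ge|M|^{1/2}$, used at $\ell=(\Omega_*/2\Omega)^2$, gives the lower bound in (21). The path of Sec. V gives the upper bound, since $\max_{0\le p\le1}(\Omega_*p-\Omega p^2)=\Omega_*^2/4\Omega$. ∎
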